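\documentclass[10pt]{amsart}
\usepackage{mathrsfs,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Mod}{\mathbf{Mod}}
\newcommand{\ca}[1]{\mathscr{#1}}
\newcommand{\fgp}{\Mod^{\mathrm{fgp}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Tannakian recognition without flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tannaka duality, affine groupoids, coalgebroids, descent}

\begin{document}

\begin{abstract}
We characterize the categories of representations of affine groupoid schemes over an arbitrary commutative ring. A tensor functor to finitely generated projective modules is the forgetful functor of such a category if and only if it is the restriction to dualizable objects of a faithful exact tensor functor between abelian categories. We also give elementary necessary and sufficient conditions for the unit of the Tannakian biadjunction to be an equivalence. Both results remove the flatness hypothesis from Sch\"appi's recognition theorem. We show that the two problems have different answers, even for flat group schemes, and we answer two questions of Sch\"appi in the negative.
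\end{abstract}

\maketitle

\section{Introduction}

Over a field, the work of Saavedra Rivano and Deligne \cite{SAAVEDRA,DELIGNE} identifies categories of representations by two properties: the category is abelian, and its fiber functor is faithful and exact. Over a ring, the representations on finitely generated projective modules only form an additive category. There are then two ways to pose the recognition problem for a tensor functor $w$ from $\ca{A}$ to the category $\fgp_B$ of finitely generated projective $B$-modules.
\begin{enumerate}
\item[(1)] When is $w$ equivalent to the forgetful functor of $\Rep(G)$ for \emph{some} affine groupoid $G$ acting on $\Spec(B)$?
\item[(2)] When does this hold for the Tannaka groupoid of $w$? In other words, when is the unit of the Tannakian biadjunction an equivalence at $w$?
\end{enumerate}
We answer both questions for all rings, with no flatness assumption on $w$ or on $G$.

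Throughout, $R$ is a commutative ring, and categories and functors are $R$-linear unless they serve as index categories. A \emph{tensor category} is an additive symmetric monoidal category with bilinear tensor product, and a \emph{tensor functor} is a symmetric strong monoidal functor. We write $\ca{C}^d$ for the full subcategory of objects with duals. For an $R$-algebra $B$ and a $B$-$B$-coalgebroid $C$, we write $\Rep(C)$ for the category of \emph{Cauchy comodules}, the right comodules which are finitely generated projective over $B$. If $G=\Spec(H)$ is an affine groupoid, then $\Rep(G)$ means $\Rep(H)$. Affine group schemes correspond to the case $B=R$.

\subsection{Earlier recognition theorems}\label{EARLIER}
A functor $w\colon\ca{A}\to\fgp_B$ with essentially small additive domain determines a coalgebroid and a functor
\[
L(w)=\int^{A\in\ca{A}}w(A)^\vee\otimes_R w(A),\qquad \eta_w\colon\ca{A}\to\Rep\bigl(L(w)\bigr).
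\]
The functor $\eta_w$ is the unit of the Tannakian biadjunction. If $B$ is commutative, $w$ is a tensor functor and all objects of $\ca{A}$ have duals, then $L(w)$ is a commutative Hopf algebroid and $\eta_w$ is a tensor functor \cite[Corollary~10.2.1]{FTT}. In this case $\Spec L(w)$ is the Tannaka groupoid, whose arrows are the tensor isomorphisms between base changes of $w$.

The main theorem of Sch\"appi \cite[Theorems~8.2.3 and 10.2.2]{FTT} states that $\eta_w$ is an equivalence under three hypotheses:
\begin{enumerate}
\item[(S1)] $w$ is faithful and conservative;
\item[(S2)] $w$ is \emph{flat}, meaning that its category of elements is cofiltered;
\item[(S3)] whenever $w(f)$ has projective cokernel, $f$ has a cokernel which $w$ preserves.
\end{enumerate}
Szlach\'anyi \cite{SZLACHANYI} proved a related result for noncommutative bialgebroids. Duong and Hai \cite{DUONG_HAI} characterized $\Rep(G)$ for flat group schemes over a Dedekind ring. There are also results which start from an abelian tensor category with a faithful exact tensor functor to modules, due to Saavedra Rivano \cite[II.4.1.1]{SAAVEDRA} and, over general rings, to Sch\"appi \cite[Theorem~2.1.1]{STACKS}. They assume that every object is a quotient of one with a dual. The groupoids produced by these theorems are all flat, and their dualizable representations generate all representations.

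\subsection{Discussion of results}
Our answer to (1) is that the two classical properties suffice, provided that they are imposed on an ambient category.

\begin{thm}\label{MAIN}
Let $B$ be a commutative $R$-algebra, let $\ca{A}$ be an essentially small tensor category, and let $w\colon\ca{A}\to\fgp_B$ be a tensor functor. The following are equivalent.
\begin{enumerate}
\item[a)] There are an affine groupoid $G$ over $R$ acting on $\Spec(B)$ and a tensor equivalence $\ca{A}\simeq\Rep(G)$ which identifies $w$ with the forgetful functor.
\item[b)] There are a faithful exact tensor functor $U\colon\ca{C}\to\ca{K}$ between abelian tensor categories and tensor equivalences $\ca{C}^d\simeq\ca{A}$ and $\ca{K}^d\simeq\fgp_B$ which identify the restriction of $U$ with $w$.
\end{enumerate}
If these hold, then $G$ can be chosen to be a closed subgroupoid of $\Spec L(w)$.
\end{thm}

Theorem~\ref{COALGEBROID} is the analogue for coalgebroids over a possibly noncommutative algebra. Taking $\ca{K}=\Mod_B$ gives a recognition theorem with no hypothesis on generators.

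\begin{cor}
Let $\ca{C}$ be an abelian tensor category with $\ca{C}^d$ essentially small. Every faithful exact tensor functor $\ca{C}\to\Mod_B$ induces a tensor equivalence $\ca{C}^d\simeq\Rep(G)$ for some affine groupoid $G$ acting on $\Spec(B)$.
\end{cor}

This applies to the representations of any abstract group on finitely generated projective $R$-modules. It also applies to the vector bundles on any quasi-compact algebraic stack, whether or not the stack has affine diagonal or the resolution property.

The answer to (2) refers only to finite diagrams in $\ca{A}$. It uses two notions which make sense for any functor $u\colon\ca{C}\to\ca{K}$ between additive categories.

\begin{dfn}\label{ZIGZAG}
The functor $u$ is \emph{closed under zigzags} if the following holds. Let $k\colon T\to S$, $\beta\colon A\to S$ and $\alpha\colon T\to A'$ be morphisms of $\ca{C}$, and let $x\colon uA\to uT$ and $y\colon uS\to uA'$ satisfy $u(k)x=u(\beta)$ and $y\,u(k)=u(\alpha)$. Then $y\,u(k)x=u(\psi)$ for some $\psi\colon A\to A'$.
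\end{dfn}

\begin{dfn}\label{SPLIT}
A \emph{$u$-split sequence} consists of morphisms $X\xrightarrow{g}Y\xrightarrow{f}Z$ in $\ca{C}$ and $M\xrightarrow{i}uY\xrightarrow{p}M$ in $\ca{K}$ such that
\begin{equation}\label{SPLIT_EQ}
u(f)i=0,\qquad p\,u(g)=0,\qquad pi=1,\qquad 1-ip=u(g)s+t\,u(f)
\end{equation}
for some $s\colon uY\to uX$ and $t\colon uZ\to uY$. We do not require $fg=0$.

A \emph{realization} of the sequence consists of morphisms $a\colon T\to Y$, $b\colon T\to S$ and $h\colon T\to A$ in $\ca{C}$ and an isomorphism $\theta\colon M\to uA$ such that
\begin{equation}\label{REAL_EQ}
u(a)x=i,\qquad u(b)x=0,\qquad \theta p\,u(a)-u(h)=y\,u(b)
\end{equation}
for some $x\colon M\to uT$ and $y\colon uS\to uA$.
\end{dfn}

For modules, \eqref{SPLIT_EQ} exhibits $M$ as the ``homology'' of the sequence, that is, as the image of $\ker u(f)$ in the cokernel of $u(g)$. A realization is an object $A$ of $\ca{C}$ together with a diagram which identifies $uA$ with this subquotient.

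\begin{thm}\label{UNIT}
Let $B$ be an $R$-algebra, let $\ca{A}$ be an essentially small additive category, and let $w\colon\ca{A}\to\fgp_B$ be a functor. Then $\eta_w$ is an equivalence if and only if
\begin{enumerate}
\item[i)] $w$ is faithful;
\item[ii)] $w$ is closed under zigzags; and
\item[iii)] every $w$-split sequence has a realization.
\end{enumerate}
Separately, these conditions are equivalent to $\eta_w$ being faithful, full, and essentially surjective.
\end{thm}

We deduce Sch\"appi's criterion from this in Section~\ref{FLAT_FUNCTORS}. In \cite[\S1.3]{FTT} he asked whether (S2) holds for the forgetful functor of every flat groupoid. His recognition theorem for general cosmoi \cite[Theorem~6.1.1]{FTT} uses a weaker hypothesis than (S2):
\begin{enumerate}
\item[(S2$'$)] the cocontinuous extension $L_w$ of $w$ to presheaves on $\ca{A}$ preserves equalizers of $L_w$-cosplit pairs.
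\end{enumerate}
He also asked whether (S2$'$) is necessary for $\eta_w$ to be an equivalence. Parts i) and iii) of the next theorem answer these questions. Part ii) shows that (1) and (2) are different problems, so that the Tannakian biadjunction is not idempotent.

\begin{thm}\label{EXAMPLES}
\leavevmode
\begin{enumerate}
\item[i)] There is a smooth commutative affine group scheme of relative dimension two over a finitely generated $\mathbb{Q}$-algebra whose forgetful functor is not flat.
\item[ii)] There is a flat affine group scheme over $\mathbb{Q}[\epsilon]/(\epsilon^2)$, with forgetful functor $w$, such that $\eta_w$ is not an equivalence.
\item[iii)] There is a coalgebra over $\mathbb{Z}$, with forgetful functor $w$, such that $\eta_w$ is an equivalence and \textup{(S2$'$)} fails.
\end{enumerate}
\end{thm}

Zhao \cite{ZHAO}, building on work of Gille \cite{GILLE}, answered a different question from \cite{FTT}: there are reductive group schemes whose dualizable representations do not generate. Over a connected Noetherian base he showed that such a group has the same dualizable representations as a reductive quotient for which they do generate. The forgetful functors in those examples are therefore flat.

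We only treat the cosmos of $R$-modules, and we do not determine when the groupoid in Theorem~\ref{MAIN} can be chosen to be flat.

\subsection{Outline}
In Section~\ref{UNIT_SECTION} we attach a category of descent data to any additive functor, describe its objects and morphisms by finite diagrams, and obtain Theorem~\ref{UNIT}. The description of morphisms is a form of the zigzag theorem of Isbell \cite{ISBELL}; see Mitchell \cite{MITCHELL} for preadditive categories. The new point is the description of objects. Sequences with nonzero composite, and their homology, appear in Adelman's construction of the free abelian category \cite{ADELMAN}.

In Section~\ref{RECOGNITION_SECTION} we apply the same description to a faithful exact functor. We then divide $L(w)$ by the largest Hopf ideal contained in the kernel of a certain homomorphism. This device is familiar from the Hopf images of Banica and Bichon \cite{BANICA_BICHON}. Section~\ref{EXAMPLES_SECTION} contains the three examples.

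\section{The unit of the Tannakian biadjunction}\label{UNIT_SECTION}

\subsection{Descent data for an additive functor}
Let $u\colon\ca{C}\to\ca{K}$ be a functor between additive categories, with $\ca{C}$ essentially small. For $V,W\in\ca{K}$ put
\begin{align*}
\Gamma_u(V,W)&=\int^{X}\ca{K}(uX,W)\otimes_R\ca{K}(V,uX),\\
\Gamma^2_u(V,W)&=\int^{X,X'}\ca{K}(uX',W)\otimes_R\ca{K}(uX,uX')\otimes_R\ca{K}(V,uX).
\end{align*}
We denote the classes of elementary tensors by $[p,i]_X$ and $[p,m,i]$. Since $\ca{C}$ has direct sums, every element of $\Gamma_u(V,W)$ is of the form $[p,i]_X$. Morphisms of $\ca{K}$ act on both sides by composition, and there are natural operations
\[
\varepsilon[p,i]=pi,\qquad \delta[p,i]=[p,1,i],\qquad [p',i']\ast[p,i]=[p',i'p,i].
\]

\begin{dfn}
A \emph{descent datum} for $u$ is an object $V\in\ca{K}$ with an element $\rho\in\Gamma_u(V,V)$ such that $\varepsilon\rho=1$ and $\delta\rho=\rho\ast\rho$. A morphism $(V,\rho)\to(W,\sigma)$ is a morphism $\phi\colon V\to W$ with $\phi\rho=\sigma\phi$. These form a category $\Desc(u)$. The \emph{comparison functor} $J\colon\ca{C}\to\Desc(u)$ sends $X$ to $(uX,[1,1]_X)$.
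\end{dfn}

\subsection{Two lemmas on coends}
The first lemma is the classical criterion for the vanishing of a tensor.

\begin{lemma}\label{VANISHING}
An element $[q,j]_Y\in\Gamma_u(V,W)$ is zero if and only if there are $a\colon T\to Y$ and $b\colon T\to S$ in $\ca{C}$ and $x\colon V\to uT$ and $y\colon uS\to W$ in $\ca{K}$ with
\[
u(a)x=j,\qquad u(b)x=0,\qquad q\,u(a)=y\,u(b).
\]
\end{lemma}

\begin{proof}
Given such morphisms, we have $[q,j]=[q\,u(a),x]=[y,u(b)x]=0$. For the converse, choose a presentation
\[
\bigoplus_\lambda\ca{C}(-,T_\lambda)\to\ca{C}(-,Y)\oplus\bigoplus_\mu\ca{C}(-,S_\mu)\to\ca{K}(u-,W)\to0
\]
in which the first generator is $q$. Tensoring over $\ca{C}$ with $\ca{K}(V,u-)$ gives an exact sequence
\[
\bigoplus_\lambda\ca{K}(V,uT_\lambda)\to\ca{K}(V,uY)\oplus\bigoplus_\mu\ca{K}(V,uS_\mu)\to\Gamma_u(V,W)\to0.
\]
Thus $(j,0)$ is the image of an element $x$ which involves finitely many $T_\lambda$. Let $T$ be their sum, let $S$ be the sum of the finitely many $S_\mu$ to which they map nontrivially, and let $a$ and $b$ be the resulting morphisms. The generator $y'\colon uS\to W$ satisfies $q\,u(a)+y'u(b)=0$, so we can take $y=-y'$.
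\end{proof}

\begin{lemma}\label{STRUCTURE}
Every $u$-split sequence gives a descent datum $(M,[p,i]_Y)$, and every descent datum arises in this way.
\end{lemma}

\begin{proof}
For $\rho=[p,i]$ we have $\delta\rho-\rho\ast\rho=[p,1-ip,i]$. If \eqref{SPLIT_EQ} holds, this equals $[p\,u(g),s,i]+[p,t,u(f)i]=0$. This proves the first claim.

Now let $(M,[p_0,i_0]_A)$ be a descent datum, so that $p_0i_0=1$ and $[p_0,1-i_0p_0,i_0]=0$. Choose presentations of the functors $\ca{K}(M,u-)$ and $\ca{K}(u-,M)$ by sums of representables, with $i_0$ and $p_0$ among the respective generators. Each functor is the filtered colimit of the functors defined by the finite parts of its presentation. Tensor products commute with filtered colimits, so $[p_0,1-i_0p_0,i_0]$ already vanishes for finite parts of the two presentations.

These finite parts consist of generators and relations
\begin{align*}
(i_0,i')&\colon M\to u(A\oplus A'), & f_0&\colon A\oplus A'\to Z_0, & u(f_0)(i_0,i')&=0,\\
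(p_0,p'')&\colon u(A\oplus A'')\to M, & g_0&\colon X_0\to A\oplus A'', & (p_0,p'')u(g_0)&=0.
\end{align*}
By right exactness, the corresponding double coend is the quotient of the module $\ca{K}\bigl(u(A\oplus A'),u(A\oplus A'')\bigr)$ by the morphisms of the form $u(g_0)s_0+t_0u(f_0)$. Hence there are $s_0$ and $t_0$ with
\begin{equation}\label{CORNER}
\begin{pmatrix}1-i_0p_0&0\\0&0\end{pmatrix}=u(g_0)s_0+t_0u(f_0).
\end{equation}

Put $Y=A\oplus A'\oplus A''$, $i=(i_0,i',0)$ and $p=(p_0,0,p'')$. Let $f\colon Y\to Z_0\oplus A''$ be the direct sum of $f_0$ and $1_{A''}$, and let $g\colon X_0\oplus A'\to Y$ be the direct sum of $g_0$ and $1_{A'}$. Then $[p,i]_Y=[p_0,i_0]_A$, and the first three equations in \eqref{SPLIT_EQ} hold. Finally,
\[
1-ip=\begin{pmatrix}1-i_0p_0&0&-i_0p''\\-i'p_0&1&-i'p''\\0&0&1\end{pmatrix}.
\]
A matrix supported in the middle row factors through $u(g)$, and a matrix supported in the last column factors through $u(f)$. The only other nonzero entry is accounted for by \eqref{CORNER}. This gives the last equation in \eqref{SPLIT_EQ}.
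\end{proof}

\subsection{The comparison functor}

\begin{thm}\label{COMPARISON}
The functor $J\colon\ca{C}\to\Desc(u)$ is faithful if and only if $u$ is faithful. It is full if and only if $u$ is closed under zigzags. It is essentially surjective if and only if every $u$-split sequence has a realization.
\end{thm}

\begin{proof}
The first statement is clear. For the second, note that $\phi\colon uA\to uA'$ is a morphism $JA\to JA'$ precisely when $[\phi,1]_A=[1,\phi]_{A'}$. We show that this holds if and only if $\phi$ has the form $y\,u(k)x$ of Definition~\ref{ZIGZAG}. If it has this form, then
\[
[\phi,1]_A=[y,u(\beta)]_S=[y\,u(k),x]_T=[1,u(\alpha)x]_{A'}=[1,\phi]_{A'}.
\]
Conversely, apply Lemma~\ref{VANISHING} to $[(\phi,-1),(1,\phi)]_{A\oplus A'}=0$. We obtain $a\colon T\to A$, $a'\colon T\to A'$, $b\colon T\to S$, $x$ and $y_0$ with
\[
u(a)x=1,\quad u(a')x=\phi,\quad u(b)x=0,\quad \phi\,u(a)-u(a')=y_0u(b).
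\]
Put $k=(a,b)\colon T\to A\oplus S$ and $y=(\phi,-y_0)$. Then $u(k)x$ is the image under $u$ of the inclusion of $A$, while $y\,u(k)=u(a')$ and $y\,u(k)x=\phi$.

For the third statement, Lemma~\ref{STRUCTURE} allows us to consider only the descent data $(M,[p,i]_Y)$ of $u$-split sequences. An isomorphism $\theta\colon M\to uA$ is an isomorphism from such a datum to $JA$ if and only if $[(\theta p,-1),(i,\theta)]_{Y\oplus A}=0$. By Lemma~\ref{VANISHING}, this means that \eqref{REAL_EQ} has a solution which also satisfies $u(h)x=\theta$. This extra equation is automatic, as we see by composing the third equation in \eqref{REAL_EQ} with $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{UNIT}}\label{BIMODULES}
Suppose that $\fgp_B$ is a full subcategory of $\ca{K}$. Then $N=\Gamma_u(B,B)$ and $N^2=\Gamma^2_u(B,B)$ are $B$-$B$-bimodules. The three operations give bimodule maps
\[
\varepsilon\colon N\to B,\qquad\delta\colon N\to N^2,\qquad\mu\colon N\otimes_BN\to N^2.
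\]
For $V,W\in\fgp_B$ there are natural isomorphisms
\[
\Gamma_u(V,W)\cong\Hom_B(V,W\otimes_BN),\qquad\Gamma^2_u(V,W)\cong\Hom_B(V,W\otimes_BN^2),
\]
because both sides are additive in $V$ and $W$ and agree for $V=W=B$. A descent datum on $V$ is therefore a $B$-linear map $\rho\colon V\to V\otimes_BN$ such that
\begin{equation}\label{DATUM}
(1\otimes\varepsilon)\rho=1,\qquad(1\otimes\delta)\rho=(1\otimes\mu)(\rho\otimes1)\rho.
\end{equation}
A morphism $(V,\rho)\to(W,\sigma)$ is a linear map $\phi$ with $(\phi\otimes1)\rho=\sigma\phi$.

\begin{proof}[Proof of Theorem~\ref{UNIT}]
Take $\ca{K}=\fgp_B$ and $u=w$. Then $N=L(w)$, with counit $\varepsilon$. Its comultiplication is $\Delta[\lambda,v]_A=\sum_n[\lambda,e_n]_A\otimes[e^n,v]_A$, where $(e_n,e^n)$ is a dual basis of $wA$. Thus $\mu\Delta=\delta$. The map $\mu$ is invertible because $wA'\otimes_B(wA)^\vee\cong\Hom_B(wA,wA')$. So \eqref{DATUM} says that $\rho$ is a coaction. This identifies $\Desc(w)$ with $\Rep\bigl(L(w)\bigr)$ and $J$ with $\eta_w$, and Theorem~\ref{COMPARISON} applies.
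\end{proof}

\begin{rmk}
If $w$ is the forgetful functor of $\Rep(C)$, then the counit $L(w)\to C$ gives a left inverse of $\eta_w$ which does not change underlying modules. Hence $\eta_w$ is fully faithful. It follows that conditions i) and ii) characterize the full additive subcategories of the categories $\Rep(C)$.
\end{rmk}

\begin{rmk}
For the base change functor $w\colon\fgp_R\to\fgp_B$ we have $L(w)=B\otimes_RB$. Theorem~\ref{UNIT} then characterizes, by matrix equations, the homomorphisms $R\to B$ of effective descent for finitely generated projective modules. The split homomorphism $\mathbb{Z}\to\mathbb{Z}\times\mathbb{Z}/2$ is an example in which i)--iii) hold and (S2) fails.
\end{rmk}

\subsection{Flat functors}\label{FLAT_FUNCTORS}
The following direct argument shows how Theorem~\ref{UNIT} contains the criterion of \cite{FTT}.

\begin{prop}
Conditions \textup{(S1)--(S3)} imply conditions \textup{i)--iii)} of Theorem~\ref{UNIT}.
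\end{prop}

\begin{proof}
We use flatness in the following form. If $M\in\fgp_B$ and $x\colon M\to wT$ satisfies $w(b)x=0$, then $x$ factors through $w(c)$ for some $c$ with $bc=0$. For $M=B$ this is part of (S2), and the general case follows by taking sums and retracts.

Let $\phi=y\,w(k)x$ be as in Definition~\ref{ZIGZAG}. Flatness, applied to $(k,-\beta)$ and $(x,1)$, gives $c\colon T'\to T$ and $d\colon T'\to A$ with $kc=\beta d$, and a section $x'$ of $w(d)$. Then $\phi\,w(d)=w(\alpha c)$. Applied to $d$ and $1-x'w(d)$, flatness gives $e$ with $de=0$ such that $w(d)$ is a cokernel of $w(e)$. By (S3) and (S1), $d$ is a cokernel of $e$ and $\alpha ce=0$. So $\alpha c=\psi d$ for some $\psi$, and $w(\psi)=\phi$.

Given a $w$-split sequence, choose $a\colon T\to Y$ and $x$ with $fa=0$ and $w(a)x=i$. Put $q=p\,w(a)$. Then $qx=1$ and $w(a)(1-xq)=w(g)s\,w(a)$. Flatness, applied to $(a,-g)$, gives $c$ and $d$ with $ac=gd$ such that $1-xq$ factors through $w(c)$. Since $q\,w(c)=p\,w(gd)=0$, the map $q$ is a cokernel of $w(c)$. By (S3), $c$ has a cokernel $h$, and $w(h)=\theta q$ for an isomorphism $\theta$. This is a realization with $b=0$.
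\end{proof}

\section{The recognition theorem}\label{RECOGNITION_SECTION}

\subsection{Faithful exact functors}
The next proposition is a version of Beck's theorem which does not need an adjoint.

\begin{prop}\label{EXACT}
Let $U\colon\ca{C}\to\ca{K}$ be a faithful exact functor between abelian categories, with $\ca{C}$ essentially small. Then $J\colon\ca{C}\to\Desc(U)$ is an equivalence.
\end{prop}

\begin{proof}
We check the conditions of Theorem~\ref{COMPARISON}. Let $\phi=y\,U(k)x$ be as in Definition~\ref{ZIGZAG}, and let $c$ and $d$ be the projections of the pullback $T\times_SA$. The pair $(x,1)$ defines a section of $U(d)$, so $d$ is an epimorphism. We have $\phi\,U(d)=U(\alpha c)$, so by faithfulness $\alpha c$ vanishes on $\ker d$. Thus $\alpha c=\psi d$ for some $\psi$, and $U(\psi)=\phi$.

Given a $U$-split sequence, let $a\colon T\to Y$ be the kernel of $f$ and let $\pi$ be the cokernel of $g$. Factor $\pi a=mh$, with $h\colon T\to A$ an epimorphism and $m$ a monomorphism. By exactness we can write $i=U(a)x$ and $p=p'U(\pi)$. Put $\theta=U(h)x$. The last equation in \eqref{SPLIT_EQ} gives
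\[
U(m)U(h)=U(\pi)\,ip\,U(a)=U(m)\,\theta p\,U(a).
\]
So $U(h)=\theta p\,U(a)$, and in particular $\theta$ is an epimorphism. Since $p'U(m)\theta=pi=1$, it is an isomorphism. We have found a realization with $b=0$.
\end{proof}

\subsection{Recognition of coalgebroids}\label{COALGEBROID_SECTION}

\begin{thm}\label{COALGEBROID}
Let $B$ be an $R$-algebra and let $w\colon\ca{A}\to\fgp_B$ be a functor with essentially small domain. The following are equivalent.
\begin{enumerate}
\item[a)] The functor $w$ is equivalent to the forgetful functor of $\Rep(C)$ for some $B$-$B$-coalgebroid $C$.
\item[b)] There are a faithful exact functor $U\colon\ca{C}\to\ca{K}$ between abelian categories and a full embedding $\fgp_B\to\ca{K}$ such that $w$ is equivalent to the restriction of $U$ to those objects which it sends into the essential image of $\fgp_B$.
\end{enumerate}
\end{thm}

We begin with a construction which is also needed for Theorem~\ref{MAIN}. Let $U\colon\ca{C}\to\ca{K}$ be faithful and exact, let $\ca{A}\subseteq\ca{C}$ and $\fgp_B\subseteq\ca{K}$ be full additive subcategories, and suppose that $U$ restricts to $w\colon\ca{A}\to\fgp_B$. We may assume that $\ca{C}$ is essentially small, by replacing it with the closure of $\ca{A}$ under finite sums, kernels and cokernels, and under tensor products if these are present.

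Let $L=L(w)$ and $N=\Gamma_U(B,B)$. The inclusion $\ca{A}\subseteq\ca{C}$ induces a bimodule map
\[
\kappa\colon L\to N,\qquad[p,i]_A\mapsto[p,i]_A.
\]
The formula for $\Delta$ in Section~\ref{BIMODULES} shows that
\begin{equation}\label{KAPPA}
\varepsilon\kappa=\varepsilon,\qquad\delta\kappa=\mu(\kappa\otimes\kappa)\Delta.
\end{equation}
A \emph{coideal} of $L$ is a sub-bimodule $I$ such that $\varepsilon(I)=0$ and $\Delta(I)$ lies in the sum of the images of $I\otimes_BL$ and $L\otimes_BI$. Equivalently, the coalgebroid structure passes to $L/I$. Sums of coideals are coideals, and the preimage of a coideal of $L/I$ is a coideal. The \emph{coefficients} of a linear map $d\colon V\to W\otimes_BC$ are the elements $(\lambda\otimes1)d(v)$ of $C$, where $v\in V$ and $\lambda\in W^\vee$.

\begin{lemma}\label{DEFECT}
Let $I\subseteq\ker\kappa$ be a coideal, let $C=L/I$, and let $\bar\kappa\colon C\to N$ be the induced map.
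\begin{enumerate}
\item[i)] The assignment $(V,\rho)\mapsto(V,(1\otimes\bar\kappa)\rho)$ is a faithful functor $r\colon\Rep(C)\to\Desc(U)$. Its composite with $\ca{A}\to\Rep(C)$ is the restriction of $J$.
\item[ii)] If $\phi\colon r(V,\rho)\to r(W,\sigma)$ is a morphism, then the coefficients of $d=(\phi\otimes1)\rho-\sigma\phi$ span a coideal $I_\phi$ of $C$ contained in $\ker\bar\kappa$. If $I_\phi=0$, then $\phi$ is a morphism of $C$-comodules.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L\to C$ is surjective, \eqref{KAPPA} holds for $\bar\kappa$. The comodule axioms for $\rho$ therefore imply \eqref{DATUM} for $(1\otimes\bar\kappa)\rho$. The rest of i) is immediate.

In ii) we have $(1\otimes\bar\kappa)d=0$, so the sub-bimodule $I_\phi$ lies in $\ker\bar\kappa$, and hence in $\ker\varepsilon$. As $W$ is finitely generated projective, $d$ factors through $W\otimes_BI_\phi$. In particular $I_\phi=0$ implies $d=0$. Coassociativity of $\rho$ and $\sigma$ gives
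\[
(1\otimes\Delta)d=(d\otimes1)\rho+(\sigma\otimes1)d.
\]
Taking coefficients shows that $I_\phi$ is a coideal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{COALGEBROID}]
Assume b). Let $I$ be the sum of all coideals contained in $\ker\kappa$, and put $C=L/I$. Then $\ker\bar\kappa$ contains no nonzero coideal, so $r$ is fully faithful by Lemma~\ref{DEFECT}. By Proposition~\ref{EXACT}, the composite $\ca{A}\to\Rep(C)\to\Desc(U)$ is fully faithful, and each $r(V,\rho)$ is isomorphic to some $JX$. Here $UX\cong V$, so $X\in\ca{A}$. Hence $\ca{A}\to\Rep(C)$ is an equivalence.

Assume a). Let $\ca{S}$ be the full subcategory of left $B$-modules on the tensor powers $B,\,C,\,C\otimes_BC,\ldots$, and let $\ca{K}$ be the category of functors $\ca{S}\to\Mod_R$. The assignment $F\mapsto F(C\otimes_B-)$ is an exact comonad on $\ca{K}$. Its coalgebras form an abelian category $\ca{C}$, and the forgetful functor $U$ is faithful and exact. For $V\in\fgp_B$, the Yoneda lemma and additivity give $\ca{K}(V\otimes_B-,F)\cong\Hom_B(V,F(B))$. Thus $V\mapsto V\otimes_B-$ is fully faithful, and coalgebra structures on $V\otimes_B-$ correspond to $C$-comodule structures on $V$, compatibly with morphisms.
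\end{proof}

\subsection{Recognition of affine groupoids}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Assume b), identify $\ca{A}$ with $\ca{C}^d$ and $\fgp_B$ with $\ca{K}^d$, and keep the notation of Section~\ref{COALGEBROID_SECTION}. Since $U$ is a tensor functor, the formula
\[
[p,i]_X\cdot[p',i']_{X'}=[p\otimes p',i\otimes i']_{X\otimes X'}
\]
defines a natural pairing $\Gamma_U(V,W)\otimes\Gamma_U(V',W')\to\Gamma_U(V\otimes V',W\otimes W')$. There is a similar pairing for $\Gamma^2_U$, and $\varepsilon$, $\delta$ and $\ast$ are multiplicative. So the product of two descent data is a descent datum. The associativity, unit and symmetry constraints of $\ca{K}$ are morphisms of descent data, because they are natural and $U$ is compatible with them. Hence $\Desc(U)$ is a tensor category, and $J$ is a tensor equivalence by Proposition~\ref{EXACT}.

On unit objects, the pairing makes $N$ a commutative ring. The multiplication of the Hopf algebroid $L$ is given by the same formula. Thus $\kappa$ is a ring homomorphism.

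Call an ideal of $L$ a \emph{Hopf ideal} if it defines a closed subgroupoid of $\Spec(L)$ containing all identities. Sums of Hopf ideals are Hopf ideals, since they define intersections of subgroupoids. Let $I$ be the largest Hopf ideal contained in $\ker\kappa$, and put $H=L/I$ and $G=\Spec(H)$. Lemma~\ref{DEFECT} gives a functor $r\colon\Rep(G)\to\Desc(U)$.

We claim that $r$ is full. Let $\phi\colon r(V,\rho)\to r(W,\sigma)$ be a morphism. The ideal of $H$ generated by $I_\phi$ defines the subscheme of those arrows of $G$ whose actions on $V$ and $W$ are intertwined by $\phi$. Arrows act by isomorphisms, so this subscheme contains the identities and is closed under composition and inversion. Its ideal is therefore a Hopf ideal. It lies in $\ker\bar\kappa$, because $\ker\bar\kappa$ is an ideal containing $I_\phi$. By maximality of $I$ it is zero, so $\phi$ is a morphism of representations.

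By naturality, the pairing sends the maps $v\mapsto\sum v_0\otimes n$ and $v'\mapsto\sum v_0'\otimes n'$ to the map $v\otimes v'\mapsto\sum(v_0\otimes v_0')\otimes nn'$. Since $\bar\kappa$ is a ring homomorphism, $r$ is a tensor functor. Every object of $\Rep(G)$ has a dual, so $r$ takes values in $\Desc(U)^d$. We obtain tensor functors
\[
\ca{A}\longrightarrow\Rep(G)\xrightarrow{\ r\ }\Desc(U)^d.
\]
Their composite is an equivalence and $r$ is fully faithful. So the first functor is an equivalence. This proves a) and the last assertion of the theorem.

Now assume a), with $G=\Spec(H)$. We use representations on modules which need not be quasi-coherent, as in \cite[Expos\'e~I]{SGA3}. Let $\ca{X}$ be the following index category. Its objects are pairs $(S,x)$, where $S$ is one of the $R$-algebras $B$, $H$, $H\otimes_BH$ and $x\colon B\to S$ is a homomorphism. A morphism $(S,x)\to(S',x')$ consists of a homomorphism $\psi\colon S\to S'$ and an arrow $\psi x\to x'$ of the groupoid $G(S')$. Let $\ca{X}_0$ be the subcategory in which this arrow is an identity.

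A \emph{module} on $\ca{X}$ or $\ca{X}_0$ is a functor $F$ which assigns an $S$-module to $(S,x)$ and a $\psi$-semilinear map to each morphism. Let $\ca{C}$ and $\ca{K}$ be the categories of modules on $\ca{X}$ and on $\ca{X}_0$. With the pointwise operations they are abelian tensor categories, and restriction $U\colon\ca{C}\to\ca{K}$ is a faithful exact tensor functor.

In either category, $F$ has a dual if and only if its values are finitely generated projective and all the maps $S'\otimes_SF(S,x)\to F(S',x')$ are invertible. These conditions are necessary because tensor functors preserve duals and monoidal natural transformations are invertible at objects with duals. If they hold, the pointwise duals form a dual of $F$.

Since $(B,1)$ is initial in $\ca{X}_0$, we get $\ca{K}^d\simeq\fgp_B$. An object of $\ca{C}^d$ is then a module $V\in\fgp_B$ with compatible actions of $G(B)$, $G(H)$ and $G(H\otimes_BH)$ on its base changes. These actions are determined by that of the universal arrow in $G(H)$, and the identity and composition laws can be tested over $B$ and $H\otimes_BH$. Hence $\ca{C}^d\simeq\Rep(G)$ as tensor categories over $\fgp_B$.
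\end{proof}

\section{Three counterexamples}\label{EXAMPLES_SECTION}

\subsection{A smooth group scheme whose forgetful functor is not flat}
We start from Grothendieck's non-isotrivial torus over a nodal curve \cite[Expos\'e~X, 1.6]{SGA3}, let it degenerate to an additive group at one point, and thicken that point. The argument with weights is the one used in \cite[\S3.1]{ZHAO}.

\begin{proof}[Proof of Theorem~\ref{EXAMPLES}, part i)]
Let $R_0=\{r\in\mathbb{Q}[t]\mid r(1)=r(-1)\}$. Consider the Hopf algebra
\[
\widetilde{H}=\mathbb{Q}[t][y_1,y_2,(1+ty_1)^{-1},(1+ty_2)^{-1}],\qquad\Delta y_j=y_j\otimes1+1\otimes y_j+t\,y_j\otimes y_j
\]
over $\mathbb{Q}[t]$. The group-like elements $1+ty_j$ identify $\widetilde{H}[t^{-1}]$ with the group algebra $\mathbb{Q}[t^{\pm1}][\mathbb{Z}^2]$. The fiber at $t=0$ is the Hopf algebra of $\mathbb{G}_a^2$.

By \cite[Th\'eor\`eme~2.2]{FERRAND}, base change identifies flat $R_0$-modules with flat $\mathbb{Q}[t]$-modules equipped with an isomorphism between their fibers at $1$ and $-1$. This equivalence respects tensor products. Glue these two fibers of $\widetilde{H}$ by the automorphism $\Theta=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of $\mathbb{Z}^2$. We obtain a flat Hopf algebra $H_0\subseteq\widetilde{H}$ over $R_0$ with $\mathbb{Q}[t]\otimes_{R_0}H_0=\widetilde{H}$. Since $\widetilde{H}$ is finite over $H_0$, the Artin--Tate lemma shows that $H_0$ is finitely generated. Its fibers are smooth, so it is smooth.

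Every Cauchy comodule $V$ of $H_0$ is trivial. Indeed, its base change to $\mathbb{Q}[t^{\pm1}]$ is graded by $\mathbb{Z}^2$, and each weight space has the same rank at $1$ and at $-1$. The finite set of weights is therefore stable under $\Theta$. No eigenvalue of $\Theta$ is a root of unity, so all weights are zero. The claim follows because $V\otimes H_0$ embeds in $V\otimes\widetilde{H}[t^{-1}]$.

Let $R=R_0\oplus\mathbb{Q}\epsilon$, with $\epsilon^2=0$ and $r\epsilon=r(0)\epsilon$. Let $G=\Spec(H)$, where
\[
H=R\otimes_{R_0}H_0=H_0\oplus\epsilon\,\mathbb{Q}[y_1,y_2].
\]
For $P\in\Rep(G)$ write $\bar P=P/\mathfrak{m}P$, where $\mathfrak{m}$ is the annihilator of $\epsilon$. The coaction on $P$ is trivial modulo $\epsilon$. So it has the form $v\mapsto v\otimes1+\epsilon\,a_P(\bar v)$ for a map $a_P\colon\bar P\to\bar P\otimes\mathbb{Q}[y_1,y_2]$ which is natural in $P$.

The element $\epsilon y_1$ is primitive. Hence there is a representation $V$ with basis $v_1,v_2$ and coaction
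\[
v_1\mapsto v_1\otimes1,\qquad v_2\mapsto v_2\otimes1+v_1\otimes\epsilon y_1.
\]
Define $f\colon V\to R$ by $f(v_1)=\epsilon$ and $f(v_2)=0$. It is a morphism to the trivial representation because $\epsilon^2=0$. If the forgetful functor were flat, there would be a morphism $h\colon P\to V$ in $\Rep(G)$ with $fh=0$ and $v_2\in h(P)$. Then $\bar h(\bar P)=\mathbb{Q}\bar v_2$, and naturality gives $a_V(\bar v_2)\in\bar v_2\otimes\mathbb{Q}[y_1,y_2]$. This contradicts $a_V(\bar v_2)=\bar v_1\otimes y_1$.
\end{proof}

\subsection{A flat group scheme for which the unit is not an equivalence}
Let $R=\mathbb{Q}[\epsilon]/(\epsilon^2)$, and write $\bar V=V/\epsilon V$. We first construct a nilpotent Lie algebra over $R$.

Let $e,h,f$ be the standard basis of $\mathfrak{sl}_2$. The span of $e,th,tf$ in $\mathfrak{sl}_2(\mathbb{Q}[t])$ reduces modulo $t^2$ to a Lie algebra $\mathfrak{s}$ over $R$ with basis $E,H_0,F_0$ and brackets
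\[
[E,F_0]=H_0,\qquad[H_0,E]=2\epsilon E,\qquad[H_0,F_0]=-2\epsilon F_0.
\]
It acts on $\mathrm{St}=Rv_+\oplus Rv_-$ through $e,\epsilon h,\epsilon f$, where $ev_-=v_+$. Let $\mathfrak{q}=\mathfrak{s}\ltimes\bigoplus_{n\geq1}\mathrm{St}$, and denote the copies of $v_+,v_-$ in the $n$-th summand by $H_n,F_n$. Modulo $\epsilon$, the only nonzero brackets of basis vectors are $[E,F_n]=-[F_n,E]=H_n$ for $n\geq0$. Let $D$ be the linear map which kills $E,H_0,F_0$ and sends $H_{n+1},F_{n+1}$ to $H_n,F_n$. It is a derivation modulo $\epsilon$, so $\epsilon D$ is a derivation of $\mathfrak{q}$.

Let $\mathfrak{z}$ be the Lie algebra with basis $z_0,z_1,\ldots$ in which $[z_{n+1},z_{n+2}]=\epsilon z_n$ for $n\geq0$ and all other pairs of basis vectors commute. The Jacobi identity holds because $\epsilon^2=0$. Let $z_0$ act on $\mathfrak{q}$ by $\epsilon D$, let the other $z_n$ act by zero, and put $\mathfrak{g}=\mathfrak{q}\rtimes\mathfrak{z}$.

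The lower central series satisfies $\mathfrak{g}^3\subseteq\epsilon\mathfrak{g}$, hence $\mathfrak{g}^5=0$. Each basis vector occurs in only finitely many brackets of basis vectors. For every $R$-algebra $S$, the bracket therefore extends to infinite $S$-linear combinations of basis vectors. The Baker--Campbell--Hausdorff formula makes the set of these combinations a group $G(S)$. The functor $G$ is represented by a polynomial ring in countably many variables, so it is a flat affine group scheme.

Differentiating $V\in\Rep(G)$ gives an action $b\mapsto b_V$ of $\mathfrak{g}$ on the free module $V$. Almost all basis vectors act by zero, since the coaction involves only finitely many variables. Let $\mathbf{e}$ be the reduction of $E_V$ modulo $\epsilon$.

\begin{lemma}\label{PROJECTOR}
There are endomorphisms $\Pi_V$ of $\bar V$, natural in $V\in\Rep(G)$, such that $\Pi_V\mathbf{e}=0$ and $\Pi_V=1$ for the trivial representation.
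\end{lemma}

\begin{proof}
Call $b\in\mathfrak{g}$ \emph{small} if $b_V\in\epsilon\End(V)$, or equivalently if $\epsilon b_V=0$. The bracket of two small elements acts by zero. By descending induction, the relations $[z_{n+1},z_{n+2}]=\epsilon z_n$ show that all $z_n$ are small. In the same way, $[z_0,H_{n+1}]=\epsilon H_n$ and $[z_0,F_{n+1}]=\epsilon F_n$ show that all $H_n$ and $F_n$ are small.

So $H_0$ and $F_0$ act as $\epsilon\mathbf{h}$ and $\epsilon\mathbf{f}$ for unique endomorphisms $\mathbf{h},\mathbf{f}$ of $\bar V$. These are natural in $V$ and satisfy $[\mathbf{e},\mathbf{f}]=\mathbf{h}$ and $[\mathbf{h},\mathbf{e}]=2\mathbf{e}$. By Morozov's lemma \cite[Chapter~III, \S11, Lemma~7]{JACOBSON}, these two relations imply that there is an $\mathbf{f}'$ with $[\mathbf{e},\mathbf{f}']=\mathbf{h}$ and $[\mathbf{h},\mathbf{f}']=-2\mathbf{f}'$. Decomposing the resulting representation of $\mathfrak{sl}_2$ into irreducibles gives
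\[
\bar V=(\ker\mathbf{e}\cap\ker\mathbf{h})\oplus(\im\mathbf{e}+\im\mathbf{h}).
\]
Both summands are natural in $V$. Let $\Pi_V$ be the projection onto the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{EXAMPLES}, part ii)]
Let $w$ be the forgetful functor of $\Rep(G)$, and let $\widehat{G}=\Spec L(w)$ be its group of tensor automorphisms. We construct a point $\gamma\in\widehat{G}(R)$.

For $V\in\Rep(G)$ choose an isomorphism $V\cong\bar V\otimes R$ lifting the identity, and write $E_V=\mathbf{e}+\epsilon E'_V$. Put
\[
c_V=\Pi_{\End(V)}(E'_V)\in\End(\bar V),
\]
where $\End(V)$ is the internal hom. If $\phi=\phi_0+\epsilon\phi_1\colon V\to W$ is a morphism, then
\[
\phi_0E'_V-E'_W\phi_0=\mathbf{e}\phi_1-\phi_1\mathbf{e}.
\]
The right-hand side lies in the image of the operator $\mathbf{e}$ of $\Hom(V,W)$, so it is killed by $\Pi_{\Hom(V,W)}$. Composition with $\phi$ gives morphisms of representations from $\End(V)$ and $\End(W)$ to $\Hom(V,W)$. Naturality of $\Pi$ thus yields $\phi_0c_V=c_W\phi_0$. Taking $\phi=1$ shows that $c_V$ does not depend on the chosen isomorphism.

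Likewise, the Leibniz rule and naturality for the morphisms from $\End(V)$ and $\End(W)$ to $\End(V\otimes W)$ give $c_{V\otimes W}=c_V\otimes1+1\otimes c_W$. Hence $\gamma_V=1+\epsilon c_V$ is a tensor automorphism of $w$.

Extend the action of $\mathfrak{s}$ on $\mathrm{St}$ to $\mathfrak{g}$ by letting the other basis vectors act by zero. This respects the brackets because $\epsilon H_0$ and $\epsilon F_0$ act by zero. The matrices which occur are strictly upper triangular modulo $\epsilon$, so the action exponentiates to a representation of $G$. The maps $\epsilon v_+\colon R\to\mathrm{St}$ and $\epsilon v_-^\vee\colon\mathrm{St}\to R$ are morphisms of representations. If $g\in\widehat{G}(S)$ acts on $\mathrm{St}$ by the matrix $(g_{jk})$ in the basis $v_+,v_-$, it follows that $\epsilon g_{11}=\epsilon g_{22}=\epsilon$. Therefore
\[
\widehat{\chi}(g)=1+\epsilon g_{12}
\]
is a character of $\widehat{G}$. Let $\chi\in\Rep(G)$ be its restriction along $G\to\widehat{G}$.

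We have $E_{\mathrm{St}}=e$, so $c_{\mathrm{St}}=0$ and $\widehat{\chi}(\gamma)=1$. On the other hand, $E_\chi=\epsilon$ and $\End(\chi)$ is trivial, so $c_\chi=1$. Thus $\gamma$ acts on $\eta_w(\chi)$ by $1+\epsilon$. The representations $\widehat{\chi}$ and $\eta_w(\chi)$ of $\widehat{G}$ are therefore not isomorphic, although both restrict to $\chi$. Since restriction is a left inverse of $\eta_w$, it follows that $\widehat{\chi}$ is not in the essential image of $\eta_w$.
\end{proof}

\subsection{Cosplit equalizers need not be preserved}
If (S2$'$) holds, then the comparison functor from presheaves on $\ca{A}$ to all $L(w)$-comodules has a fully faithful right adjoint \cite[Proposition~6.2.2]{FTT}. Every comodule then comes from a presheaf, so it is a quotient of a direct sum of Cauchy comodules. We show that this can fail when $\eta_w$ is an equivalence.

\begin{proof}[Proof of Theorem~\ref{EXAMPLES}, part iii)]
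Let
\[
C=\mathbb{Z}g_1\oplus\cdots\oplus\mathbb{Z}g_4\oplus(\mathbb{Z}/2)a_1\oplus\mathbb{Z}a_2\oplus\mathbb{Z}a_3,
\]
where the $g_j$ are group-like and $\Delta a_j=a_j\otimes g_j+g_{j+1}\otimes a_j$. A comodule is a graded abelian group $V=V_1\oplus\cdots\oplus V_4$ with maps
\[
\alpha_1\colon V_1\to V_2/2V_2,\qquad\alpha_2\colon V_2\to V_3,\qquad\alpha_3\colon V_3\to V_4
\]
such that the composites $V_1\to V_3/2V_3$ and $V_2\to V_4$ vanish.

We first show that the counit $L(w)\to C$ is invertible. For an abelian group $D$, the group $\Hom(L(w),D)$ consists of the maps $V\to V\otimes D$ which are natural in $V\in\Rep(C)$. So we must show that the natural maps $V_j\to V\otimes D$ correspond bijectively to the expressions $v\mapsto v\otimes d+\alpha_j(v)\otimes d'$. Here $2d'=0$ for $j=1$, and the second term is absent for $j=4$.

For $j\geq2$ this is the Yoneda lemma. The functor $V\mapsto V_4$ is represented by $\mathbb{Z}$ in degree $4$. For $j=2,3$ the functor $V\mapsto V_j$ is represented by the comodule $P_j$ with $\mathbb{Z}$ in degrees $j$ and $j+1$ and $\alpha_j=1$.

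For $j=1$, let $Q$ have $\mathbb{Z}$ in degrees $1,2,3$, with $\alpha_1$ surjective and $\alpha_2=2$. A morphism from $Q$ to any comodule $V$ is a triple $(v_1,v_2,v_3)$ with
\begin{equation}\label{TRIPLE}
\alpha_1(v_1)=v_2\bmod2,\qquad\alpha_2(v_2)=2v_3,\qquad\alpha_3(v_3)=0.
\end{equation}
If $V$ is torsion free, then each $v_1$ and each lift $v_2$ of $\alpha_1(v_1)$ extend to a unique triple. The morphism $q=(0,2,1)\colon Q\to P_2$ thus gives an exact sequence
\[
\Hom(P_2,V)\to\Hom(Q,V)\to V_1\to0
\]
for $V\in\Rep(C)$. The natural maps $V_1\to V\otimes D$ are therefore the elements of $\ker(q\otimes D)=\{(d,d',0)\mid2d'=0\}$, as required. So the counit is invertible, and $\eta_w$ is an equivalence by the triangle identity.

Finally, let $M$ be the comodule obtained from $Q$ by adding $M_4=\mathbb{Z}/2$, with $\alpha_3$ surjective. For a morphism $Q\to M$, the equations \eqref{TRIPLE} say that $v_1\equiv v_2$ modulo $2$, that $v_2=v_3$, and that $v_3$ is even. So $v_1$ is even. Every element of degree one in a Cauchy comodule is the first component of a morphism from $Q$. Hence every morphism from a Cauchy comodule to $M$ has image in $2M_1$ in degree one. Thus $M$ is not a quotient of a sum of Cauchy comodules, and (S2$'$) fails.
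\end{proof}

\end{document}
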